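\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\vol}{\mathrm{vol}}

\title{Ribbon concordance and nonfibered predecessors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot in $S^3$ has only finitely many hyperbolic predecessors under ribbon concordance whose knot Floer homology in the top Alexander grading is either two-dimensional or supported in one parity of Maslov grading. In particular, every alternating or quasi-alternating knot has only finitely many hyperbolic predecessors. The proof uses bounded cohomology, Cheeger--Gromov $\rho$-invariants and sutured torsion. Along the way we prove that volume is monotonic under ribbon concordance from any such predecessor to an arbitrary knot.
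\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth concordance in $S^3\times I$ from a knot $J$ to a knot $K$ is \emph{ribbon} if the height function on it is Morse and has no local maxima. When there is one, we write $J\leq K$ and call $J$ a \emph{predecessor} of $K$. The notion is due to Gordon \cite{Gor}, and Agol \cite{Ago22} showed that $\leq$ is a partial order.

Gordon asked whether every descending chain of knots stabilizes, and whether simplicial volume is monotonic \cite[Questions 6.2 and 6.4]{Gor}. Baldwin and Sivek \cite{BS} proposed a stronger form of the first question:

\begin{question}\label{ques:finite}
Does every knot have only finitely many predecessors?
\end{question}

They proved that every knot has finitely many hyperbolic fibered predecessors. Baldwin, Hanselman and Sivek \cite{BHS} then extended this to all fibered predecessors. Independently, Agol and Ren \cite{AR} answered both Question \ref{ques:finite} and Gordon's volume question for fibered $K$, whose predecessors are again fibered.

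Here we treat predecessors which need not be fibered. Let $a_i(J)$ be the coefficients of the symmetrized Alexander polynomial. We call a knot $J$ of genus $g$ \emph{top-thin} if
\[\dim\HFK(J,g)=|a_g(J)|,\]
or equivalently if $\HFK(J,g)$ lies in Maslov gradings of a single parity. Fibered, alternating and quasi-alternating knots \cite{MO} are all top-thin. The knot $J$ is \emph{nearly fibered} if $\dim\HFK(J,g)=2$. Our main result is:

\begin{theorem}\label{thm:main}
Every knot $K\subset S^3$ has only finitely many hyperbolic predecessors which are top-thin or nearly fibered.
\end{theorem}

This contains the main theorem of \cite{BS}, and it solves the hyperbolic case of the problem about nearly fibered predecessors posed in \cite[\S3]{BS}. For many knots $K$ it accounts for every hyperbolic predecessor:

\begin{corollary}\label{cor:main}
Suppose that $\dim\HFK(K)=\sum_i|a_i(K)|$, as holds when $K$ is alternating or quasi-alternating. Then $K$ has only finitely many hyperbolic predecessors.
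\end{corollary}

The first step in the proof of Theorem \ref{thm:main} is a case of Gordon's volume question. Let $v_3$ be the volume of a regular ideal tetrahedron and $\|\cdot\|$ the simplicial volume.

\begin{theorem}\label{thm:volume}
Let $J$ be a hyperbolic knot which is top-thin or nearly fibered. If $J\leq K$, then
\[\vol(S^3\setminus J)\leq v_3\,\|S^3\setminus K\|.\]
In particular, $\vol(S^3\setminus J)\leq\vol(S^3\setminus K)$ when $K$ is hyperbolic.
\end{theorem}

This is new even for fibered $J$. The inequality of \cite{AR} assumes that $K$ is fibered, while the bounds in \cite{BS} involve either the genus and arc index of $K$ or a constant depending on its genus and systole.

We take from \cite{AR} the idea of averaging a bounded cocycle over an infinite cyclic cover. The retraction used there is not available to us. Instead we pass to further cyclic covers, in the manner of Howie's towers \cite{How}, until the fundamental group becomes free. A small perturbation of the hyperbolic holonomy then extends across the concordance.

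By Theorem \ref{thm:volume}, a counterexample to Theorem \ref{thm:main} would give infinitely many predecessors obtained by Dehn filling a single manifold. If some filling slope stays at bounded distance from a fixed slope, we show that the $\rho$-invariants of these knots are unbounded (Proposition \ref{prop:twist}). This is impossible for predecessors of one knot, by the Gerstenhaber--Rothaus theorem, a tool already central to \cite{Gor,Ago22}, and by the Cheeger--Gromov bound, first applied to concordance in \cite{CT}. In the remaining case we get a contradiction from the topology and torsion of a Seifert surface complement (Proposition \ref{prop:wander}).

\begin{remark}
We do not settle Question \ref{ques:finite}. In particular we say nothing about satellite predecessors, so the satellite case of \cite{BHS} is not subsumed by our results.
\end{remark}

\subsection{Organization}
All proofs are in \S\ref{sec:proofs}. In \S\ref{sec:discussion} we describe what is missing for the general case.

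\section{Proofs}\label{sec:proofs}

We fix some conventions:
\begin{itemize}
\item Floer homology has coefficients in $\Z/2$, and $X_J$ is the exterior of $J$;
\item a \emph{Seifert complement} of $J$ is the sutured manifold $(M,R_\pm)$ complementary to a minimal genus Seifert surface;
\item for $\alpha\in H^1(X;\Z)$, the associated $\Z$-cover of $X$, which may be disconnected, is $X_\alpha$;
\item $\Delta(\cdot,\cdot)$ is the absolute value of the intersection number on a torus.
\end{itemize}

If $J\leq K$, then the exterior $W$ of a ribbon concordance is built from $X_J\times I$ with 1- and 2-handles, and $H_*(W,X_J;\Z)=0$ \cite{Gor}. Moreover $\HFK(J)$ embeds in $\HFK(K)$ preserving both gradings, so that $g(J)\leq g(K)$ \cite{Zem}.

We also need three facts about sutured manifolds.
\begin{enumerate}
\item[(S1)] Every nonzero class in the first cohomology of a taut sutured manifold is dual to a \emph{groomed} surface giving a taut decomposition \cite[Lemma 0.7]{Gab87}. Such a surface meets each component of $R_\pm$ in arcs, or in parallel, coherently oriented, nonseparating circles. It misses any toral suture on which the class vanishes. We only use this inside $S^3$, where closed components separate, so we discard them.
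\item[(S2)] A Seifert complement $M$ of $J$ has $\SFH(M)\cong\HFK(J,g(J))$. Decomposing it along a groomed surface dual to $\alpha$ gives a sutured manifold whose $\SFH$ is the part of $\SFH(M)$ lying in one level set of $\alpha$ on $\mathrm{Spin}^c$ structures. A taut balanced sutured manifold has nonzero $\SFH$, and is a product if $\dim\SFH=1$ \cite{Juh08,Juh10}.
\item[(S3)] The Euler characteristic of $\SFH(M)$ is, up to a unit, the torsion $\tau(M,R_-)\in\Z[H_1(M)]$. This is the determinant of the Fox matrix of a handle decomposition of $(M,R_-)$ with only 1- and 2-handles \cite{FJR}.
\end{enumerate}

The first lemma is essentially due to Friedl, Juh\'asz and Rasmussen \cite{FJR}.

\begin{lemma}\label{lem:depth}
Let $M$ be a Seifert complement of a top-thin knot. Then $H_*(M,R_\pm;\Q)=0$, and $\SFH(M)$ has dimension at most one in each $\mathrm{Spin}^c$ structure. Hence, if $\alpha\in H^1(M;\Z)$ takes distinct values on the support of $\SFH(M)$, then any taut decomposition along a groomed surface dual to $\alpha$ yields a product.
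\end{lemma}

\begin{proof}
The group $G=H_1(M,R_-;\Z)$ is presented by a Seifert matrix, so $|G|=|a_g|=\dim\SFH(M)$. This is nonzero, which gives the first claim.

A nontrivial character $\chi$ of $G$ is trivial on $R_-$. Thus $H_0(R_-;\chi)\neq0=H_0(M;\chi)$, so $H_1(M,R_-;\chi)\neq0$ and $\chi$ kills $\tau(M,R_-)$. The trivial character sends the torsion to $\pm|G|$. Its image in $\Z[G]$ is therefore $\pm\sum_{h\in G}h$. By (S3), at least $|G|$ different $\mathrm{Spin}^c$ structures support $\SFH(M)$, which proves the second claim. The last follows from (S2).
\end{proof}

Note that $H_1(M;\Z)$ is torsion-free by Alexander duality, so a generic class $\alpha$ satisfies the hypothesis of Lemma \ref{lem:depth}.

We now set up the proof of Theorem \ref{thm:volume}. Call a CW pair $(W,X)$ \emph{admissible} if the cells of $W\setminus X$ have dimension at most two and $H_2(W,X;\Q)=0$. A finite admissible pair has two properties:
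\begin{enumerate}
\item[(A1)] every class in $H^1(X;\Z)$ has a positive multiple which extends to $W$;
\item[(A2)] if $W'$ is a subcomplex of a $\Z$-cover of $W$, and $X'\subset W'$ is the part over $X$, then $(W',X')$ is admissible.
\end{enumerate}
The first holds because $H^2(W,X;\Q)=0$. For the second, the relative boundary map on 2-chains of the cover is a matrix over $\Q[t^{\pm1}]$. It is injective at $t=1$, hence injective.

Let $\Pi X$ be the fundamental groupoid of $X$ on its vertices. A \emph{flat connection} on $X$ is a functor $\sigma\colon\Pi X\to\SL$. Fix $o\in\mathbb{H}^3$, and for composable $g_1,g_2,g_3$ let $v_\sigma(g_1,g_2,g_3)$ be the signed volume of the geodesic simplex spanned by
\[o,\quad\sigma(g_1)o,\quad\sigma(g_1g_2)o,\quad\sigma(g_1g_2g_3)o.\]
Then $v_\sigma$ is a 3-cocycle on $\Pi X$. It is bounded by $v_3$, and each of its values is continuous in $\sigma$.

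Call a finite complex $X$ \emph{good} if the following holds. Let $(W,X')$ be a finite admissible pair, $f\colon X'\to X$ a cellular map, and $\sigma$ a flat connection on $X'$ gauge equivalent to one pulled back by $f$. Then $v_\sigma$ is the pullback of a 3-cocycle on $\Pi W$ which is bounded by $v_3$. Goodness depends only on the homotopy type of $X$.

\begin{lemma}\label{lem:good}
\textup{(1)} Finite graphs are good.

\textup{(2)} Let $X$ be finite and $\alpha\in H^1(X;\Z)$. If every finite subcomplex of $X_\alpha$ lies in a good finite subcomplex, then $X$ is good.
\end{lemma}

\begin{proof}
Fix $W$, $X'$, $f$ and $\sigma$ as in the definition.

(1) The connections under consideration are parametrized by the irreducible variety $\SL^n$, with a factor for each edge of $X$ and each vertex of $X'$. To extend one to $W$, we must label the edges of $W\setminus X'$ by matrices satisfying one equation for each 2-cell of $W\setminus X'$. At the trivial connection, the derivative of this system in the unknown labels is the coboundary map
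\[C^1(W,X';\mathfrak{sl}_2\C)\to C^2(W,X';\mathfrak{sl}_2\C),\]
which is onto. By the implicit function theorem, all parameters near the trivial one give connections which extend. The set of such parameters is constructible by Chevalley's theorem, so it is dense in the Euclidean topology. Thus $\sigma$ is a limit of restrictions of flat connections $\sigma_j$ on $W$. A pointwise ultralimit of the $v_{\sigma_j}$ is the required cocycle.

(2) By (A1), a positive multiple of $f^*\alpha$ extends to $W$. Let $(\tilde W,\tilde X')$ be the resulting $\Z$-cover and $\tilde\sigma$ the pullback of $\sigma$. The map $f$ lifts to a map $\tilde X'\to X_\alpha$. Exhaust $\tilde W$ by finite subcomplexes $W_j$. Each pair $(W_j,W_j\cap\tilde X')$ is admissible by (A2), and $W_j\cap\tilde X'$ maps into a good subcomplex of $X_\alpha$. So $v_{\tilde\sigma}$ extends over $\Pi W_j$ with bound $v_3$.

A pointwise ultralimit of these extensions is an extension over $\Pi\tilde W=\varinjlim\Pi W_j$. Average it over the deck group using an invariant mean. The result is still bounded by $v_3$, and still extends the invariant cocycle $v_{\tilde\sigma}$. It descends to $\Pi W$.
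\end{proof}

If $M$ is a Seifert complement of $J$, then the infinite cyclic cover of $X_J$ is exhausted by \emph{stacks} $Z=M_1\cup\dots\cup M_m$ of copies of $M$, with $R_-(M_j)$ glued to $R_+(M_{j-1})$. By Lemma \ref{lem:good}(2), the exterior $X_J$ is good if all of these stacks are.

\begin{lemma}\label{lem:thin-good}
The exterior of a top-thin knot is good.
\end{lemma}

\begin{proof}
We may assume that the knot is nontrivial. Each inclusion $M_j\to Z$ is a rational homology equivalence by Lemma \ref{lem:depth}. So there is a class $\alpha\in H^1(Z;\Z)$ whose restriction to every $M_j$ is nonzero and satisfies the hypothesis of that lemma. By (S1), it is dual in $M_j$ to a groomed surface $\Sigma$ which decomposes $M_j$ into a product $M_j'$. No component of $\Sigma$ has all of its boundary in $R_-(M_j)$, since that boundary would be nonzero in $H_1(R_-;\Q)$ but zero in $H_1(M_j;\Q)$. Hence $\Sigma$ is obtained up to homotopy from $\Sigma\cap R_-$ by attaching cells of dimension at most one.

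The part of $Z_\alpha$ over $M_j$ is a bi-infinite sequence of copies of $M_j'$, joined along copies of $\Sigma$. Let $\tilde R$ be the preimage of $R_-(M_j)$, and attach finitely many consecutive copies of $M_j'$ to $\tilde R$, in order, beginning with the copy of $\Sigma$ on the negative side of the first. Each copy of $M_j'$ is a product attached along its negative boundary. Up to homotopy, we have therefore attached only cells of dimension at most one.

Choose such finite portions for $j=m,m-1,\dots,1$ in turn, each large enough to contain the attaching region of the previous one. Their union is obtained up to homotopy from a compact surface without closed components by attaching cells of dimension at most one. So $Z_\alpha$ is exhausted by finite complexes which are homotopy equivalent to graphs, and Lemma \ref{lem:good} shows that $Z$ is good.
\end{proof}

Li and Ye \cite{LY} proved that the Seifert complement of a nearly fibered knot is obtained by gluing a product, along essential product annuli, to one of the following (up to mirroring):
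\begin{itemize}
\item a solid torus with four longitudinal sutures;
\item a solid torus with two sutures winding twice longitudinally;
\item the right-handed trefoil exterior with two sutures of slope 2.
\end{itemize}
In the last two cases $H_*(M,R_-;\Q)=0$, so $a_g\neq0$ and the knot is top-thin. The first case needs a separate argument.

\begin{lemma}\label{lem:nearly-good}
The exterior of a nearly fibered knot is good.
\end{lemma}

\begin{proof}
Call a finite 2-complex \emph{annular} if it is built from a graph by successively attaching annuli. Here an annulus consists of an edge $x$ and a 2-cell with boundary $xux^{-1}v^{-1}$, where the \emph{attaching loops} $u,v$ lie in the previous stage and have infinite order in the fundamental group of the final complex.

In the first case above, $M$ is obtained up to homotopy by attaching one annulus to $R_-$ along essential curves. So each stack is homotopy equivalent to an annular complex. It has $H_2(\,\cdot\,;\Q)=0$, because this holds for the infinite cyclic cover of the knot exterior, which is obtained from the stack by attaching cells of dimension at most two. We will show that every annular complex $X$ with $H_2(X;\Q)=0$ is good.

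Consider a game whose positions are finite complexes $Y$ immersed in $X$, starting with $Y=X$. In each round we choose $\alpha\in H^1(Y;\Z)$ and an opponent chooses a finite subcomplex of $Y_\alpha$. We then choose a finite subcomplex containing it as the new position. If $X$ is not good, then by Lemma \ref{lem:good}(2) the opponent can prevent every position from being good. It therefore suffices to force a position homotopy equivalent to a graph.

Say that a loop in $X$ is \emph{open} in $Y$ if no nonzero power of it lifts to a loop in $Y$. Open loops remain open in later positions. We make two observations.

(a) If each annulus has an open attaching loop, then $Y$ collapses to a graph. Indeed, the 2-cells over the last annulus are joined along the lifts of $x$ into chains. No chain closes up, so they can all be collapsed across lifts of $x$. Then continue with the previous annulus.

(b) From a position homotopy equivalent to a graph, we can force any loop $w$ of infinite order to become open. The closed lifts of powers of $w$ are powers of finitely many loops. These are nontrivial in the free fundamental groups of the components, so they survive in torsion-free nilpotent quotients. In each round, choose $\alpha$ so that on each component it factors through the image in the relevant quotient, and is nonzero if that image is nontrivial. The Hirsch lengths of the images decrease until all the images are trivial, and then $w$ is open.

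We prove by induction on the number of annuli that we can force the hypothesis of (a). Write $X=X'\cup A$, where $A$ is the last annulus. Since $H_2(X;\Q)=0$, the attaching loops of $A$ differ in $H_1(X';\Q)$, so we may assume that $[u]\neq0$. First play the class dual to the edge $x$ of $A$. We may take the next position to be a chain
\[L=X_0'\cup A_1\cup X_1'\cup\dots\cup A_m\cup X_m',\]
where $A_j$ joins $v\subset X'_{j-1}$ to $u\subset X_j'$. For $j=0,\dots,m$ in turn, we will open the loop $v\subset X'_j$ and all attaching loops of annuli in $X_j'$. This will finish the proof.

Suppose that this has been done for smaller indices, and let $Y\to L$ be the current position. Let $L_{\geq j}$ be the part of the chain from $X_j'$ onward, and let $Y_j\subset Y_{\geq j}$ be the preimages of $X_j'\subset L_{\geq j}$. The pair $(L_{\geq j},X_j')$ is admissible because $[u]\neq0$ and $H_2(X';\Q)=0$. So $(Y_{\geq j},Y_j)$ is admissible by (A2). All 2-cells outside $Y_{\geq j}$ collapse away as in (a), so $(Y,Y_j)$ is admissible too.

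By induction and (b), there is a strategy on $X'$ which opens the required loops. We imitate it, keeping at each stage a map from $Y_j$ to the position in this auxiliary game. When the strategy chooses a class, pull it back to $Y_j$ and play an extension of a positive multiple, which exists by (A1). The new $Y_j$ maps to the auxiliary cover, and we take its image as the auxiliary opponent's move. Admissibility persists by (A2). Once the loops are open in the auxiliary position, they are open in $Y$.
\end{proof}

We turn to $\rho$-invariants. For a closed oriented 3-manifold $Y$ and a homomorphism $\psi$ from $\pi_1Y$ to a finite group $Q$, let $\rho(Y,\psi)$ be the Cheeger--Gromov invariant \cite{CG}. We use the following properties; see \cite{Cha}.
\begin{enumerate}
\item[(R1)] It is unchanged when $Q$ is embedded in a larger group. If $\psi$ extends over a cobordism $V$, with associated cover $\tilde V$, then the invariants of the two ends differ by $\pm\big(\mathrm{sign}(\tilde V)/|Q|-\mathrm{sign}(V)\big)$.
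\item[(R2)] If $Y$ has a simplicial triangulation with $n$ tetrahedra, then $|\rho(Y,\psi)|\leq 363090\,n$ for every $\psi$.
\end{enumerate}
A round handle $S^1\times D^2\times I$, attached along two solid tori, consists of a 1-handle and a 2-handle. By (R1), it changes $\rho$ by at most 2 whenever $\psi$ extends over it.

Let $Y_J=X_J\cup-X_J$ be the double of the knot exterior.

\begin{lemma}\label{lem:rho-bound}
For each knot $K$ there is a constant $C_K$ such that $|\rho(Y_J,\psi)|\leq C_K$ for all $J\leq K$ and all homomorphisms $\psi$ from $\pi_1Y_J$ to finite groups.
\end{lemma}

\begin{proof}
Double the concordance exterior along $T^2\times I$. This gives a homology cobordism $V$ from $Y_J$ to $Y_K$ made of 1- and 2-handles. Thus $\pi_1V$ is obtained from $\pi_1Y_J$ by adding equally many generators and relations, and the matrix of exponent sums is unimodular. Gerstenhaber and Rothaus \cite{GR} proved that such a system of equations over a finite group has a solution in a larger finite group. So after enlarging its target to a finite group $Q$, we can extend $\psi$ over $V$.

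Let $(\tilde V,\tilde Y_J)$ be the associated cover and let $r$ be the rank of $\pi_1Y_K$. This group surjects onto $\pi_1V$. The pair $(\tilde V,\tilde Y_J)$ has Euler characteristic zero, and homology only in degrees 1 and 2. Hence
\[|\mathrm{sign}(\tilde V)|\leq b_2(\tilde V,\tilde Y_J)=b_1(\tilde V,\tilde Y_J)\leq b_1(\tilde V)+b_0(\tilde Y_J)\leq(r+1)|Q|.\]
Since $\mathrm{sign}(V)=0$, the lemma follows from (R1), and from (R2) applied to $Y_K$.
\end{proof}

\begin{lemma}\label{lem:rho-twist}
Let $\lambda\subset Y$ be a framed knot such that $\psi(\lambda)$ has order $m$. Let $e\neq0$ be a multiple of $m$, and let $Y_e$ be the result of $1/e$-surgery on $\lambda$. Then the restriction of $\psi$ to the knot complement extends to a homomorphism $\psi_e$ on $\pi_1Y_e$, and
\[\Big|\rho(Y_e,\psi_e)-\rho(Y,\psi)-\epsilon\,\frac e3\Big(1-\frac1{m^2}\Big)\Big|\leq3,\]
where the sign $\epsilon=\pm1$ depends only on orientation conventions.
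\end{lemma}

\begin{proof}
The manifold $Y_e$ is obtained from $Y\sqcup L$ by a round handle joining $\lambda$ to a fiber of $L$, where $L$ is a circle bundle over $S^2$ with Euler number $\pm e$. Extend $\psi$ by sending the generator of $\pi_1L=\Z/e$ to $\psi(\lambda)$. The resulting $m$-fold cover of $L$ bounds the disk bundle of Euler number $\pm e/m$, which covers the disk bundle bounded by $L$ with branching along the zero section. The signature formula for branched covers \cite{Hir} gives
\[\rho(L)=\epsilon\Big(\frac e3\Big(1-\frac1{m^2}\Big)-\mathrm{sgn}(e)\Big(1-\frac1m\Big)\Big).\]
The round handle contributes at most 2.
\end{proof}

From now on, $N$ is a compact oriented 3-manifold with finite-volume hyperbolic interior and boundary tori $T_0,\dots,T_k$, where $k\geq1$. The next lemma follows from work of Einstein and Groves, which rests on \cite{Ago13}.

\begin{lemma}\label{lem:quotients}
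There is a finite set $F$ of nonzero elements of the groups $H_1(T_j;\Z)$ with the following property. For any finite-index subgroups $\Lambda_j\subset H_1(T_j;\Z)$ which avoid $F$, there is a homomorphism from $\pi_1N$ to a finite group whose kernel on each $T_j$ is exactly $\Lambda_j$.
\end{lemma}

\begin{proof}
By \cite{EG20}, the group $\pi_1N$ acts relatively geometrically on the CAT(0) cube complex dual to finitely many of the closed quasi-Fuchsian surfaces of \cite{CF}. In particular, each infinite cell stabilizer has finite index in a cusp subgroup. The hyperplane stabilizers contain no parabolics, so cells of positive dimension have finite stabilizers. An infinite cell stabilizer therefore fixes exactly one point. The abelian cusp subgroup containing it must fix that point as well. So the infinite cell stabilizers are entire cusp subgroups.

It is shown in \cite{EG22} that, for such an action, a sufficiently long filling with finite peripheral quotients is hyperbolic and virtually special, provided that the filling kernels lie in the corresponding infinite cell stabilizers. Here ``sufficiently long'' means that the kernels avoid a fixed finite set, and we have just seen that the proviso is automatic. Thus the quotient of $\pi_1N$ by the normal closure of the $\Lambda_j$ is residually finite. After enlarging $F$, each $H_1(T_j)/\Lambda_j$ injects into this quotient \cite{Osi}, and the lemma follows.
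\end{proof}

\begin{proposition}\label{prop:twist}
Suppose that $X_{J_i}$ is obtained from $N$ by filling $T_1,\dots,T_k$ along slopes $s_1^i,\dots,s_k^i$ whose lengths tend to infinity. Suppose that $\Delta(s_1^i,\lambda)$ is independent of $i$ for some slope $\lambda$. Then no knot $K$ satisfies $J_i\leq K$ for all $i$.
\end{proposition}

\begin{proof}
Suppose that $K$ does. We take $i$ large and omit it from the notation for slopes. Implied constants will not depend on $i$. Write $s_1=\ell\mu+n\lambda$ in a fixed basis $\mu,\lambda$, so that $\ell\geq1$ is fixed and $|n|\to\infty$.

The product of the numbers $\Delta(s_1,v)$ over $v\in F\cap H_1(T_1)$ is a nonzero integer of size $|n|^{O(1)}$. It has $O(\log|n|)$ prime factors, so there are primes $m<m'=O(\log^2|n|)$ which do not divide it. The subgroups
\[\Lambda_1=\langle s_1,m\lambda\rangle\quad\text{and}\quad\Lambda_1'=\langle s_1,m'\lambda\rangle\]
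then avoid $F$, and $\lambda$ has orders $m$ and $m'$ in the two quotients. For a large prime $p$, the subgroups $\Lambda_0=pH_1(T_0)$ and $\Lambda_j=\langle s_j\rangle+pH_1(T_j)$, for $j\geq2$, avoid $F$ too. Lemma \ref{lem:quotients} gives two finite quotients of $\pi_1N$. They have kernels $\Lambda_1$ and $\Lambda_1'$ on $T_1$, and the same kernel $\Lambda_j$ on each other $T_j$. Both factor through $\pi_1X_{J_i}$.

Let $D$ be the double of $N$ along all boundary tori except $T_1$, and write $D(s,s')$ for its Dehn fillings. Attach a round handle to $Y_{J_i}$ along the two copies of the $j$th filling solid torus, for each $j\geq2$. This gives a cobordism from $Y_{J_i}$ to $D(s_1,s_1)$. Use one of our finite quotients on each half. They combine to a homomorphism from the fundamental group of the cobordism to that of a graph of finite groups, with edge groups $H_1(T_j)/\Lambda_j$ for $j\neq1$. The latter group is virtually free, so it has a finite quotient into which both vertex groups inject. Call the composite homomorphism $\psi$. By Lemma \ref{lem:rho-bound},
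\begin{equation}\label{eq:bounded}
|\rho(D(s_1,s_1),\psi)|\leq C_K+2k.
\end{equation}

Choose multiples $e$ of $m$ and $e'$ of $m'$ with $|n-e\ell|<m\ell$ and $|n-e'\ell|<m'\ell$. The restriction of $\psi$ to $D$ extends to the filling
\[D_0=D(s_1-e\ell\lambda,\ s_1-e'\ell\lambda).\]
Both slopes have coordinates $O(m')$, so $D_0$ has a triangulation with $O(m')$ tetrahedra, and $\rho(D_0,\psi)=O(m')$ by (R2). We recover $D(s_1,s_1)$ from $D_0$ by surgeries on the two copies of $\lambda$. The coefficients are $\pm1/e$ and $\mp1/e'$, with opposite signs because the two halves are oppositely oriented. Lemma \ref{lem:rho-twist} now gives
\[\pm\rho(D(s_1,s_1),\psi)=\frac e3\Big(1-\frac1{m^2}\Big)-\frac{e'}3\Big(1-\frac1{m'^2}\Big)+O(m')=\frac n{3\ell}\Big(\frac1{m'^2}-\frac1{m^2}\Big)+O(m').\]
The main term has absolute value at least $|n|/(3\ell m'^3)$. Since $m'=O(\log^2|n|)$, this contradicts \eqref{eq:bounded}.
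\end{proof}

Say that sequences of slopes $s_j^i$ \emph{wander} if $\Delta(s_j^i,\lambda)\to\infty$ for every $j$ and every slope $\lambda$ on the $j$th torus. We will use the following consequence of the length bound of Agol and Lackenby \cite{Ago00,Lac}:
\begin{enumerate}
\item[(L)] In fillings of a hyperbolic manifold along slopes whose lengths tend to infinity, essential surfaces of bounded Euler characteristic can eventually be isotoped off the cores.
\end{enumerate}
Indeed, if such a surface $S$ meets the cores minimally, in $q$ points, then its part outside the filling solid tori is essential. The length bound says that $q$ times the length of the shortest filling slope is at most $6(|\chi(S)|+q)$, which eventually forces $q=0$.

\begin{lemma}\label{lem:double}
Let $N'$ be a connected, taut sutured manifold with at least one annular suture and at least one toral suture, and with no closed components in $R_\pm$. Let $M^i$ be obtained by filling the toral sutures along wandering slopes. Then $M^i$ is taut for large $i$, and the $M^i$ represent infinitely many homeomorphism types of sutured manifolds.
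\end{lemma}

\begin{proof}
Let $P$ and $P^i$ be the doubles of $N'$ and $M^i$ along $R_\pm$. Then $P$ is irreducible, its boundary consists of at least three tori, and $R_\pm$ are norm-minimizing in it \cite[\S3]{Gab83}. The manifold $P^i$ comes from $P$ by filling some, but not all, of these tori along wandering slopes.

Consider a JSJ piece of $P$ containing a filled torus. It keeps at least one boundary torus after filling. If it is hyperbolic, then for large $i$ it stays hyperbolic, and it acquires geodesics whose lengths tend to zero. If it is Seifert fibered, then it acquires exceptional fibers whose orders tend to infinity. It does not become a solid torus, since it is not $T^2\times I$. So for large $i$ the manifold $P^i$ is irreducible with incompressible boundary, and the filled pieces form its JSJ decomposition. The short geodesics or exceptional fibers show that there are infinitely many homeomorphism types among the $P^i$, hence among the $M^i$.

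The class dual to $R_\pm$ vanishes on the filled tori. We claim that it has the same Thurston norm in $P^i$ as in $P$ for large $i$. The norm is additive over JSJ pieces \cite[Proposition 3.5]{EN}. On a Seifert piece containing a filled torus, the class vanishes on the fiber, so it has norm zero before and after filling. On a hyperbolic piece, filling does not increase the norm, and by (L) it eventually does not decrease it. This proves the claim.

Thus $R_\pm$ are norm-minimizing in $P^i$, and so in $M^i$. A compression of $R_\pm$ would either lower the norm or, for an annular component, compress $\partial P^i$. So $R_\pm$ are incompressible. Finally, $M^i$ is irreducible because $P^i$ is.
\end{proof}

\begin{proposition}\label{prop:wander}
Suppose that $X_{J_i}$ is obtained from $N$ by filling $T_1,\dots,T_k$ along wandering slopes $s_j^i$, and that $g(J_i)$ and $\dim\HFK(J_i)$ are bounded. Then $J_i$ is top-thin or nearly fibered for only finitely many $i$.
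\end{proposition}

\begin{proof}
Suppose not. We pass to subsequences freely, so we may assume that the genus is constant, and that the $J_i$ are all nearly fibered or all top-thin. By (L), some $J_i$ has a minimal genus Seifert surface $S\subset N$. Then $S$ is a minimal genus Seifert surface for every $J_i$, and it is norm-minimizing in $N$. Cutting $N$ along $S$ gives a taut sutured manifold $N_1$ with toral sutures $T_1,\dots,T_k$. Its fillings $M^i$ are Seifert complements of the $J_i$.

By the result of Li and Ye, nearly fibered knots of a given genus have only finitely many Seifert complements. This would contradict Lemma \ref{lem:double}, so the $J_i$ are top-thin.

Let $H_i=H_1(M^i;\Z)$, written multiplicatively, and let $c_j\in H_i$ be the class of the $j$th core. We may assume that the set $I=\{j:c_j\neq1\}$ is independent of $i$. By (S3) and Lemma \ref{lem:depth}, the torsion $\tau^i\in\Z[H_i]$ of $(M^i,R_-)$ has a bounded number of terms and nonzero augmentation, and its support is that of $\SFH(M^i)$.

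We now compute $\tau^i$. Drill from $N_1$ an arc joining each $T_j$ to $R_+$. The result has a fixed decomposition, relative to $R_-$, into 1- and 2-handles. Its boundary contains a punctured copy of each $T_j$, with generators $x_j,y_j$, and $M^i$ is obtained by attaching further 2-handles along the curves $s_j^i$ in these punctured tori. Write $[w]$ for the row of Fox derivatives of a loop $w$. Then $\tau^i$ is the determinant of a matrix over $\Z[H_i]$ made of some fixed rows and the rows $[s_j^i]$.

If $j\notin I$, then $x_j=y_j=1$ in $H_i$, so $[s_j^i]$ is an integer combination of $[x_j]$ and $[y_j]$. If $j\in I$, then up to a unit
\[(1-c_j)[s_j^i]=(1-y_j)[x_j]-(1-x_j)[y_j],\]
because both sides are the Fox derivative of the boundary of the punctured torus, computed in two bases. After normalizing $\tau^i$ by a unit, it follows that
\begin{equation}\label{eq:torres}
\tau^i\prod_{l\in I}(1-c_l)
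\end{equation}
is the image of an element $\Theta^i\in\Z[H_1(N_1)]$ supported in a fixed finite set. Moreover, for each $j\in I$ we can write
\begin{equation}\label{eq:ideal}
\Theta^i=(1-x_j)U^i+(1-y_j)V^i,
\end{equation}
with $U^i$ and $V^i$ also supported in a fixed finite set.

Suppose first that $I\neq\emptyset$. Fix a nonprincipal ultrafilter, and let $H_\infty$ and $\Z_\infty$ be the ultraproducts of the groups $H_i$ and of the ring $\Z$. All the elements above have boundedly many terms, so they define elements of the group ring $\Z_\infty[H_\infty]$ satisfying the same identities. Choose norms on the spaces $H_i\otimes\mathbb{R}$, and choose $j\in I$ such that $c_j$ has the largest norm among the cores for almost all $i$.

Let $B\subset H_\infty$ consist of the elements having some positive integer power in $\langle x_j,y_j\rangle$. Then $H_\infty/B$ is torsion-free, so $\Z_\infty[H_\infty/B]$ is an integral domain. The product \eqref{eq:torres} vanishes in this domain by \eqref{eq:ideal}. The factor $\tau$ does not vanish, since its augmentation is nonzero. So $c_l\in B$ for some $l\in I$. This means that there are a fixed integer $d\geq1$ and a fixed class $v\in H_1(T_j)$ such that
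\[c_l^{\,d}=v=c_j^{\pm\Delta(v,s_j^i)}\quad\text{in }H_i\]
for almost all $i$. Since $H_i$ is torsion-free and $c_l\neq1$, the class $v$ is nonzero, so $\Delta(v,s_j^i)\to\infty$. But then $c_l$ has larger norm than $c_j$, a contradiction.

Suppose instead that $I=\emptyset$. Then every $H_i$ is the quotient $H$ of $H_1(N_1)$ by the images of the $H_1(T_j)$, and the supports of the $\tau^i$ lie in one finite subset of $H$. Choose a nonzero homomorphism $\alpha\colon H\to\Z$ which is injective on this subset. By (S1), there is a taut decomposition $N_1\leadsto N_2$ along a groomed surface dual to $\alpha$ and disjoint from the $T_j$. Apply Lemma \ref{lem:double} to the components of $N_2$ which contain some $T_j$. It shows that the fillings of $N_2$ are taut for large $i$, and represent infinitely many homeomorphism types. But by Lemma \ref{lem:depth} these fillings are products over the fixed surface $R_-(N_2)$, which is again a contradiction.
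\end{proof}

The results of \S\ref{sec:intro} now follow.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $W$ be the exterior of a ribbon concordance from $J$ to $K$. The pair $(W,X_J)$ is homotopy equivalent to a finite admissible pair, and $X_J$ is good by Lemma \ref{lem:thin-good} or Lemma \ref{lem:nearly-good}. Take $\sigma$ to be a lift to $\SL$ of the hyperbolic holonomy of $X_J$. We obtain a bounded class $c\in H_b^3(W;\mathbb{R})$, of norm at most $v_3$, which restricts to the bounded volume class of $X_J$.

Let $E\cong T^2\times I$ be the part of $\partial W$ running along the concordance. Since $\pi_1E$ is amenable, the natural map $H_b^3(W,E)\to H^3_b(W)$ is an isometric isomorphism, and the same holds for $(X_J,\partial X_J)$ \cite{BB+}. So we may regard $c$ as a relative class, and it evaluates to $\vol(S^3\setminus J)$ on $[X_J,\partial X_J]$ \cite{BBI}. The relative fundamental classes of $X_J$ and $X_K$ agree in $H_3(W,E)$. Therefore
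\[\vol(S^3\setminus J)=\langle c,[X_K,\partial X_K]\rangle\leq v_3\,\|S^3\setminus K\|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $K$ has infinitely many such predecessors $J_i$. Their exteriors represent infinitely many homeomorphism types \cite{GL}, and they have bounded volume by Theorem \ref{thm:volume}. By the theorem of J{\o}rgensen and Thurston \cite[Chapter E]{BP}, after passing to a subsequence they are obtained from a single hyperbolic manifold $N$ by filling $k\geq1$ cusps along slopes whose lengths tend to infinity.

Proposition \ref{prop:twist} shows that no sequence $\Delta(s_j^i,\lambda)$ has a constant subsequence, so the slopes wander. On the other hand, $g(J_i)\leq g(K)$ and $\dim\HFK(J_i)\leq\dim\HFK(K)$. This contradicts Proposition \ref{prop:wander}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The hypothesis says that each Alexander grading of $\HFK(K)$ is supported in one parity of Maslov grading. It holds for quasi-alternating knots, and so for alternating knots, by \cite{MO}. If $J\leq K$, then $\HFK(J)$ inherits this property through Zemke's bigraded embedding. Thus $J$ is top-thin, and Theorem \ref{thm:main} applies.
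\end{proof}

\section{Discussion}\label{sec:discussion}

We close with what remains of Question \ref{ques:finite}.

The first gap is the case of satellites. If $K$ is as in Corollary \ref{cor:main}, then it has finitely many hyperbolic predecessors, and the genus bound leaves only finitely many torus knots. So Question \ref{ques:finite} for such $K$ is reduced to satellite predecessors. To adapt our proof, one would need to control the Seifert pieces and gluing maps of the JSJ decomposition, including for companions of winding number zero. We have not done this.

The second gap is the hypothesis on the top knot Floer group. Lemma \ref{lem:rho-bound} and Proposition \ref{prop:twist} hold without it, and it enters in only two places. One is the construction of a bounded cocycle on the concordance exterior:

\begin{question}\label{ques:good}
Is every knot exterior good?
\end{question}

Our covering arguments need cohomology classes which detect the non-product part of the Seifert complement. We do not know how to proceed when that part lies in a perfect subgroup of the knot group.

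The other place is Proposition \ref{prop:wander}, whose torsion argument gives no information when the torsion vanishes. It would be enough to answer the following:

\begin{question}\label{ques:wander}
If the exteriors of knots $J_i$ are obtained by filling a fixed hyperbolic manifold along wandering slopes, must $g(J_i)+\dim\HFK(J_i)$ be unbounded?
\end{question}

Given positive answers to Questions \ref{ques:good} and \ref{ques:wander}, the proof of Theorem \ref{thm:main} would show that every knot has only finitely many hyperbolic predecessors.

\end{document}
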